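# Ball multipliers on free groups: a short proof of the mixed-norm theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Pérez, Lyu, Parcet, Pérez-García, Wang and Zhao proved that the ball multipliers of a free group are uniformly bounded in the mixed radial-angular $L_p$-norms for $3/2<p<3$. We give a short, self-contained proof. A ball in a tree is the intersection of two horoballs, and an explicit transform turns each horoball multiplier into partial sums of ordinary sine series. The one inequality then needed on the circle follows from the mean value property. The same reduction gives the authors' weighted $L_2$ inequality.

## 1. Introduction

Let $G=\mathbb F_r$ with $2\le r<\infty$, and put $q=2r-1\ge3$. Let $\mathcal LG$ be the group von Neumann algebra, with trace $\tau$. We identify $x=\sum_g x(g)\lambda_g$ with its coefficient function in $\ell_2(G)$, so that $\tau(y^*x)=\langle x,y\rangle$.

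The radial subalgebra $\mathcal A$ is the abelian von Neumann algebra generated by $\chi=\sum_{|s|=1}\lambda_s$. Let $E$ be the trace-preserving conditional expectation onto $\mathcal A$. With $|x|^2=x^*x$, the mixed norms and the ball multipliers are

$$
\|x\|_{p,\mathrm{col}}=\big\|(E|x|^2)^{1/2}\big\|_p,\qquad 
\|x\|_{p,\mathrm{row}}=\|x^*\|_{p,\mathrm{col}},\qquad 
S_Nx=\sum_{|g|\le N}x(g)\lambda_g .
$$

We prove Theorems A and B of [GLP+], the first of which is the main result of that paper.

**Theorem A.** *Let $3/2<p<3$. There is a constant $C_p$, depending only on $p$, such that*
$$\|S_Nx\|_{p,\mathrm{col}}\le C_p\|x\|_{p,\mathrm{col}}$$
*for all $r\ge2$, all $N\ge0$ and all $x$ in the column mixed-norm space. The same holds for the row space.*

For the second statement, view $w\in\mathcal A_+$ as a function of $t=\chi/(2\sqrt q)\in[-1,1]$, extend it by zero, and set
$$M_\alpha w(t)=\sup_{\delta>0}\Big(\frac1{2\delta}\int_{t-\delta}^{t+\delta}w(s)^\alpha\,ds\Big)^{1/\alpha}.$$

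**Theorem B.** *Let $\alpha>2$. There is a constant $C_\alpha$, depending only on $\alpha$, such that*
$$\tau(|S_Nx|^2w)\le C_\alpha\,\tau(|x|^2M_\alpha w)$$
*for all $r\ge 2$, $N\ge0$, $x\in\mathcal LG$ and $w\in\mathcal A_+$.*

### Previous work

For radial $x$, Theorem A is due to Kuhn [K] and Bożejko–Fendler [BF]. The range of $p$ is already optimal in that case; for the endpoints, see the observation of Ricard reported in [GLP+].

The only proof of the general case known to me is that of [GLP+]. It runs as follows.

1. It passes to the Poisson boundary, using the principal series and its Plancherel theorem.
2. It matches two martingale decompositions and computes a two-parameter system of orthogonal functions.
3. Following Pollard [P], it builds a second orthogonal system and splits each Christoffel–Darboux kernel into three pieces.
4. It estimates the pieces by $A_p$ theory to obtain Theorem B.
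5. It deduces Theorem A by duality and the weighted maximal theorem.

### What is new

The contribution of this note is the proof. We orient the Cayley tree towards a point at infinity rather than towards the identity. Every vertex then has one parent and $q$ children, so a single sine transform describes the whole space, with no exceptional radial component. This reduces ball multipliers to the Riesz projection on the circle, for every exponent and every even weight (Proposition 2).

The proof of Theorem A, in Sections 2 and 3, uses none of the five steps above. It quotes no singular integral or maximal inequality, and it derives the spectral measure of $\chi$ along the way. Theorem B is proved separately in Section 4, using two classical weighted results that [GLP+] also uses. The independent result of [GLP+] on deformed length functions is not considered here.

### Sources of the ideas

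Horoball multipliers appear in [GPPW], where their boundedness on ordinary $L_p(\mathcal LG)$ is shown to be equivalent to the uniform boundedness of balls. The isometry $T^*$ below was used for Schur multipliers by Haagerup, Steenstrup and Szwarc [HSS]. Its analogue for rooted trees was used in spectral theory by Georgescu and Golénia [GG].

Sines also occur in the explicit formulas of [GLP+]. That paper announces, without proof, a transference to shifted multipliers on $SU(2)$, which is close in spirit to our reduction.

Lemma 3 is a case of the theorem of Hardy–Littlewood [HL] and Babenko [Ba]. We prove it by Calderón's argument for M. Riesz's theorem [C], writing the weight as the modulus of an analytic function of small argument, as in Helson–Szegő [HS].

### Conventions

It suffices to prove both theorems for finitely supported $x$, that is, for $x\in\mathbb C[G]$. In Theorem B both sides are $\ell_2$-continuous in $x$. In Theorem A each $S_N$ is continuous, since the Fourier coefficients are, and $\mathbb C[G]$ is dense. (For this standard fact, note that $x1_{[0,n]}(|x|)\to x$ by dominated convergence, and that $\|y\|_{p,\mathrm{col}}\le\|y\|_{\max(p,2)}$ for $y\in\mathcal LG$.)

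On the circle $\mathbb T$ we write $z=e^{i\theta}$ with $-\pi<\theta\le\pi$. We use the measure $d\mu=d\theta/\pi$, for which the functions $\sin k\theta$, $k\ge1$, are orthonormal. For a trigonometric polynomial $f$, put
$$Rf=\sum_{k\ge0}\hat f(k)z^k,\qquad s_nf=\sum_{|k|\le n}\hat f(k)z^k .$$

## 2. From balls to sine series

### A ball is the intersection of two horoballs

In the Cayley tree, the neighbours of $g$ are the elements $gs$ with $|s|=1$. Fix a generator $a$ and define the *height*
$$h_a(g)=|g|-2\max\{k\ge0:\text{ the reduced word } g\text{ begins with }a^k\}.$$

Each $g$ has exactly one neighbour of height $h_a(g)-1$, its *parent* $g'$. If $g=a^k$ with $k\ge0$, then $g'=a^{k+1}$. Otherwise $g'$ is $g$ with its last letter deleted. The other $q$ neighbours, the *children* of $g$, have height $h_a(g)+1$.

Let $P_N^a$ multiply the coefficients of $x$ by the indicator of the horoball $\{h_a\le N\}$. If $b$ is another generator, no word begins with both $a$ and $b$. Hence $|g|=\max(h_a(g),h_b(g))$, and

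$$S_N=P_N^aP_N^b. \tag{1}$$

### The sine transform

Define $T$ on $\ell_2(G)$ by $T\delta_g=q^{-1/2}\delta_{g'}$. Then $T^*\delta_g$ is $q^{-1/2}$ times the indicator of the children of $g$. Therefore

$$TT^*=1,\qquad x\chi=\sqrt q\,(T+T^*)x,\qquad \|T^k\delta_g\|_2^2=q^{-k}. \tag{2}$$

For $k\ge1$, $x\in\mathbb C[G]$ and $g\in G$, set
$$B_k=(1-T^*T)\,T^{k-1},\qquad F_gx(\theta)=\sum_{k\ge1}(B_kx)(g)\,\sin k\theta .$$
Also set
$$\kappa(\theta)=(q-1)\sum_{k\ge1}q^{-k}\sin^2k\theta .$$
We have

$$\tfrac23\sin^2\theta\le\kappa(\theta)\le3\sin^2\theta . \tag{3}$$

The lower bound comes from the term $k=1$. The upper bound follows from $|\sin k\theta|\le k|\sin\theta|$ and $(q-1)\sum_k k^2q^{-k}=q(q+1)/(q-1)^2\le3$.

**Lemma 1.** *Let $x\in\mathbb C[G]$.*

*(i) Each $F_gx$ is a trigonometric polynomial, and*
$$F_g(P^a_Nx)=s_{n(g)}F_gx,\qquad n(g)=\max(N+1-h_a(g),\,0).$$

*(ii) The map $f(\chi)\mapsto f(2\sqrt q\cos\theta)$ identifies $\mathcal A$ with the even functions in $L_\infty(\mathbb T)$, and $\tau$ with integration against $\kappa\,d\mu$. Under this identification,*

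$$\kappa\,E|x|^2=\sum_{g\in G}|F_gx|^2 . \tag{4}$$

*Proof.* (i) The operator $T$ lowers heights by one and $T^*$ raises them by one. So $(B_kx)(g)$ is a linear combination of the values of $x$ at height $h_a(g)+k-1$. In particular it vanishes for large $k$. Replacing $x$ by $P_N^ax$ leaves it unchanged if $h_a(g)+k-1\le N$, and makes it zero otherwise.

(ii) By (2), $1-T^*T$ is an orthogonal projection, so
$$\|B_kx\|_2^2=\|T^{k-1}x\|_2^2-\|T^kx\|_2^2 .$$
Also $T^kx\to0$ by (2). Summing over $k$ gives

$$\|x\|_2^2=\sum_k\|B_kx\|_2^2=\sum_g\int|F_gx|^2\,d\mu. \tag{5}$$

Next, $B_kT=B_{k+1}$ and $B_kT^*=B_{k-1}$ for $k\ge1$, where $B_0=0$. Since $\sin(k-1)\theta+\sin(k+1)\theta=2\cos\theta\sin k\theta$, the middle identity of (2) gives
$$F_g(x\chi)=2\sqrt q\cos\theta\cdot F_gx .$$
Together with the polarized form of (5), this shows that for every polynomial $f$,

$$\tau\big(|x|^2f(\chi)\big)=\langle xf(\chi),x\rangle=\int f(2\sqrt q\cos\theta)\sum_g|F_gx|^2\,d\mu. \tag{6}$$

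First take $x=1=\delta_e$. It is supported at a single height, so each $F_g\delta_e$ has at most one nonzero term. Hence
$$\sum_g|F_g\delta_e|^2=\sum_k\|B_k\delta_e\|_2^2\sin^2k\theta=\sum_k(q^{1-k}-q^{-k})\sin^2k\theta=\kappa .$$
By (6), the spectral distribution of $\chi$ (Kesten's measure) is the image of $\kappa\,d\mu$ under $\theta\mapsto2\sqrt q\cos\theta$. As $\tau$ is faithful and normal, the spectral theorem gives the stated identification.

For general $x$, the left side of (6) equals
$$\tau\big((E|x|^2)f(\chi)\big)=\int f(2\sqrt q\cos\theta)\,\kappa\,E|x|^2\,d\mu .$$
So the two sides of (4) are even integrable functions with the same integrals against all polynomials in $\cos\theta$. They therefore agree almost everywhere. ∎

### Transference

**Proposition 2.** *Let $1\le p<\infty$ and let $\omega\ge0$ be even and integrable on $\mathbb T$. Write $\|\cdot\|$ for the norm of $L_p(\omega\,d\mu)$. Suppose that $\|Rf\|\le K\|f\|$ for all trigonometric polynomials $f$. Then for all $x\in\mathbb C[G]$ and $N\ge0$,*
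$$\big\|(\kappa\,E|S_Nx|^2)^{1/2}\big\|\le4K^2\,\big\|(\kappa\,E|x|^2)^{1/2}\big\| .$$

*Proof.* We use the averaging argument of Marcinkiewicz and Zygmund [MZ]. Given trigonometric polynomials $f_1,\dots,f_d$, apply $\|Rf\|^p\le K^p\|f\|^p$ to $f=\sum_j\xi_jf_j$, and average over $\xi$ in the unit sphere of $\mathbb C^d$. By unitary invariance, the average of $|\sum_j\xi_jy_j|^p$ is a fixed positive multiple of $(\sum_j|y_j|^2)^{p/2}$. Thus
$$\Big\|\Big(\sum_j|Rf_j|^2\Big)^{1/2}\Big\|\le K\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\| .$$
Since $s_nf=z^{-n}R(z^nf)-z^{n+1}R(z^{-n-1}f)$ and $|z|=1$, it follows that for arbitrary integers $n_j\ge0$,
$$\Big\|\Big(\sum_j|s_{n_j}f_j|^2\Big)^{1/2}\Big\|\le2K\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\| .$$
This extends to countable families by monotone convergence. Applying it to $(F_gx)_{g\in G}$ and using Lemma 1, we get
$$\big\|(\kappa\,E|P_N^ax|^2)^{1/2}\big\|\le2K\,\big\|(\kappa\,E|x|^2)^{1/2}\big\| .$$
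Neither $\kappa$ nor the identification of $\mathcal A$ depends on $a$, so the same inequality holds for $P_N^b$. Now apply (1). ∎

## 3. Proof of Theorem A

**Lemma 3.** *For $3/2<p<3$, the operator $R$ is bounded on trigonometric polynomials in the norm of $L_p(|\sin\theta|^{2-p}d\mu)$.*

*Proof.* Put $\omega=|1-z^2|^{2-p}=|2\sin\theta|^{2-p}$. The spaces for $p$ and for the conjugate exponent $p'$ are dual under $\int f\bar g\,d\mu$, because $(2-p)/p+(2-p')/p'=0$. Trigonometric polynomials are dense in both, and $R$ is symmetric for this pairing. So we may assume $3/2<p\le2$.

Since $p>3/2$, we can fix $\varepsilon\in(0,\pi/2)$ such that
$$\beta:=p\Big(\frac\pi2-\varepsilon\Big)-(2-p)\frac\pi2=(p-1)\pi-p\varepsilon>\frac\pi2 .$$
Put $c=-\cos\beta\in(0,1)$.

Let $u$ be a strictly positive trigonometric polynomial. The analytic polynomial $\Phi=2Ru-\hat u(0)$ has real part $u$ on $\mathbb T$, hence positive real part on the closed disc. Using principal branches, define
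$$\Psi=(1-z^2)^{2-p}\,\Phi^p .$$
This function is holomorphic in the disc and continuous on its closure. It satisfies $\Psi(0)=\hat u(0)^p>0$, and $|\Psi|=|\Phi|^p\omega$ on $\mathbb T$. We claim that on $\mathbb T\setminus\{\pm1\}$,

$$\operatorname{Re}\Psi+c|\Psi|\le2(\sin\varepsilon)^{-p}\,u^p\omega. \tag{7}$$

Where $u\ge|\Phi|\sin\varepsilon$, this holds because the left side is at most $2|\Phi|^p\omega$. Elsewhere $\pi/2-\varepsilon\le|\arg\Phi|\le\pi/2$. Since $|\arg(1-z^2)|\le\pi/2$, at such points
$$\beta\le\big|p\arg\Phi+(2-p)\arg(1-z^2)\big|\le\pi ,$$
so the left side of (7) is at most $0$. This proves the claim.

By the mean value property, $\int\operatorname{Re}\Psi\,d\mu=2\hat u(0)^p$. Integrating (7) therefore gives
$$2\hat u(0)^p+c\int|\Phi|^p\omega\,d\mu\le2(\sin\varepsilon)^{-p}\int u^p\omega\,d\mu .$$
As $Ru=(\Phi+\hat u(0))/2$, this is the required bound for $u>0$.

If $u$ is a real trigonometric polynomial and $\eta>0$, choose a trigonometric polynomial $u_1$ with $|u|<u_1<|u|+\eta$. Apply the bound to the positive polynomials $u_1$ and $u_1-u$, and let $\eta\to0$. For complex $u$, treat the real and imaginary parts separately. ∎

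**Proof of Theorem A.** Take $\omega=\kappa^{1-p/2}$. By Lemma 1(ii),
$$\|x\|_{p,\mathrm{col}}^p=\int(E|x|^2)^{p/2}\kappa\,d\mu=\int(\kappa\,E|x|^2)^{p/2}\,\omega\,d\mu .$$
By (3), $\omega$ is comparable to $|\sin\theta|^{2-p}$, with constants independent of $r$. By Lemma 3, the hypothesis of Proposition 2 holds with $K$ depending only on $p$. Hence
$$\|S_Nx\|_{p,\mathrm{col}}\le4K^2\|x\|_{p,\mathrm{col}} .$$
The row estimate follows from $S_N(x^*)=(S_Nx)^*$. ∎

## 4. Proof of Theorem B

Write $\langle f\rangle_I$ for the average of $f$ over an arc $I$, and let $M_{\mathbb T}f(\theta)=\sup_{I\ni\theta}\langle|f|\rangle_I$. In this section only, we use two classical facts.

- **Coifman–Rochberg [CR].** If $0\ne f\in L_1(\mathbb T)$ and $\rho>1$, then $v=(M_{\mathbb T}f)^{1/\rho}$ satisfies $M_{\mathbb T}v\le C v$ almost everywhere, with $C$ depending only on $\rho$.
- **Hunt–Muckenhoupt–Wheeden [HMW].** If $v>0$ is integrable and $M_{\mathbb T}v\le Cv$ almost everywhere (so that $v\in A_1\subset A_2$), then $R$ is bounded on $L_2(v\,d\mu)$, with a bound depending only on $C$.

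Assume $w\neq0$, and fix $\rho=(\alpha+2)/4$, so that $1<\rho<\alpha/2$. Put
$$W(\theta)=w(\cos\theta),\qquad v=(M_{\mathbb T}W^\rho)^{1/\rho}.$$
The weight $v$ is even and bounded, and $v\ge W$ almost everywhere. By the two facts above and Proposition 2 with $p=2$ and $\omega=v$,
$$\tau(|S_Nx|^2w)\le\int\kappa\,(E|S_Nx|^2)\,v\,d\mu\le C'_\alpha\int\kappa\,(E|x|^2)\,v\,d\mu .$$
It remains to show that

$$v(\theta)\le C''_\alpha\,M_\alpha w(\cos\theta),\qquad 0\le\theta\le\pi. \tag{8}$$

The folding map $\varphi\mapsto|\varphi|$ sends an arc $I\ni\theta$ onto an interval $J\subset[0,\pi]$ with $\theta\in J$ and $|J|\le|I|$. Since $W$ is even, $\langle W^\rho\rangle_I\le2\langle W^\rho\rangle_J$.

Let $m=\max_J\sin$ and $\gamma=\rho/(\alpha-\rho)<1$. By concavity, on $J$ the sine lies above a tent function with base $J$ and height $m$ (one-sided if the maximum is at an endpoint). Hence $\langle\sin^{-\gamma}\rangle_J\le m^{-\gamma}/(1-\gamma)$. Hölder's inequality and the substitution $t=\cos\varphi$ give
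$$
\langle W^\rho\rangle_J^{\alpha/\rho}\le\langle W^\alpha\sin\rangle_J\,\langle\sin^{-\gamma}\rangle_J^{1/\gamma}\le\frac{(1-\gamma)^{-1/\gamma}}{m|J|}\int_{\cos J}w(t)^\alpha\,dt .
$$
Every point of $\cos J$ is within distance $m|J|$ of $\cos\theta$. So the right side is at most $2(1-\gamma)^{-1/\gamma}\,(M_\alpha w(\cos\theta))^\alpha$. This proves (8), and with it Theorem B. ∎
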